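# Optimal gradient Hölder regularity for tug-of-war with noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luiro, Parviainen and Saksman proved that the value functions of tug-of-war with noise are Lipschitz at scales above the step size $\varepsilon$. We improve this to a $C^{1,\gamma}$ estimate, uniform in $\varepsilon$, which settles an open problem recorded by Blanc, Parviainen and Rossi. Every exponent below the optimal one for $p$-harmonic functions is allowed. The optimal exponent is reached up to a logarithm whenever it is less than one and is attained for the equation. Without running payoff, the estimate continues below the step size with an error $e^{-c/\varepsilon}$, and an error of this form is unavoidable. We also prove algebraic rates of convergence for the values and their gradients, with no assumption on critical points.

## 1. Introduction

### 1.1. The games

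Fix $n\ge2$ and $1<p<\infty$. Balls are open, and $m$ is the uniform probability measure on $B_1\subset\mathbb R^n$. Define probability measures $\mu_z$, $z\in Z$, on $B_1$ as follows.

* If $p>2$, let $Z=B_1$ and $\mu_z=\alpha\delta_z+\beta m$, where $\alpha=\frac{p-2}{n+p}$ and $\beta=\frac{n+2}{n+p}$.
* If $1<p\le2$, let $Z=\partial B_1$ and $d\mu_z(h)=c_{n,p}\,(z\cdot h)^{p-2}\mathbf 1_{\{z\cdot h>0\}}\,dm(h)$.

Put
$$
I_zu(x)=\int u(x+\varepsilon h)\,d\mu_z(h),\qquad Tu=\tfrac12\Big(\sup_{z\in Z}I_zu+\inf_{z\in Z}I_zu\Big).
$$
We study the dynamic programming equation with a bounded running payoff $f$:
$$
u=Tu+\varepsilon^2f. \tag{1.1}
$$
For $p>2$,
$$
Tu(x)=\frac\alpha2\Big(\sup_{B_\varepsilon(x)}u+\inf_{B_\varepsilon(x)}u\Big)+\frac{\beta}{|B_\varepsilon|}\int_{B_\varepsilon(x)}u,
$$
so solutions with $f=0$ are the $p$-harmonious functions of [MPR, LPS1]. For $p<2$, (1.1) is the equation of the game of Arroyo and Parviainen [AP]. For $p=2$, $T$ is the average over the ball.

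An *$\varepsilon$-solution in a ball $B$* is a bounded Borel function on $B$ that satisfies (1.1) at every $x$ with $B_\varepsilon(x)\subset B$. If $u$ is an $\varepsilon$-solution in $B_R(x_0)$ and $A>0$, then $u(x_0+R\,\cdot)/A$ is an $(\varepsilon/R)$-solution in $B_1$ with running payoff $R^2f(x_0+R\,\cdot)/A$.

### 1.2. Previous results

**Regularity.** For $p>2$ and $f=0$, Luiro, Parviainen and Saksman [LPS1] proved the interior estimate
$$
|u(x)-u(y)|\le C(|x-y|+\varepsilon)\operatorname{osc}u \tag{1.2}
$$
and deduced Harnack's inequality. Hölder and Lipschitz estimates for more general games followed in [LP1, ALPR, AP]. A Krylov–Safonov theory was developed in [ABP1, ABP2]. Peres and Wang [PW] refined the dependence on $n$ and $p$ of the Harnack constant given by the game method.

Beyond Lipschitz estimates, Attouchi, Luiro and Parviainen [ALP] obtained bounded, *weakly* convergent gradients for a modified game with random step size. Blanc, Parviainen and Rossi [BPR] proved asymptotic $C^{1,\gamma}$ estimates for equations in which differences of solutions satisfy extremal inequalities. They point out that tug-of-war with noise lacks this property, and call its $C^{1,\gamma}$ regularity "a well known open problem in the field". To my knowledge, (1.2) has remained the highest order of interior regularity known for $p$-harmonious functions.

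**Rates.** The values converge at rate $O(\varepsilon)$ when the limit is smooth with nonvanishing gradient [PS, MPR]. Luiro and Parviainen [LP2] obtained a rate in the presence of critical points, for a random walk built from the limiting function rather than for the game value. At a critical point, a $p$-harmonic function need not satisfy $Tv-v=O(\varepsilon^2)$ [ACP].

### 1.3. New results

Let
$$
E(u;B)=\inf_{q\in\mathbb R^n}\operatorname*{osc}_{x\in B}\,\big(u(x)-q\cdot x\big).
$$
Call $\gamma\in(0,1)$ *admissible* if there is $C=C(n,p,\gamma)$ such that every bounded $p$-harmonic function $v$ in $B_1$ satisfies
$$
E(v;B_r)\le Cr^{1+\gamma}\operatorname*{osc}_{B_1}v,\qquad 0<r\le1. \tag{1.3}
$$
Let $\gamma_*=\gamma_*(n,p)$ be the supremum of the admissible exponents. The classical $C^{1,\gamma}$ estimate [DiB, To] says that $\gamma_*>0$.

Solutions of (1.1) can be discontinuous, so we use their gradient at scale $\varepsilon$,
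$$
G=\nabla(u*\rho_\varepsilon),
$$
where $\rho$ is a fixed standard mollifier supported in $B_1$.

**Theorem 1.** *Let $\gamma$ be admissible. There are $C,c>0$ and $N\ge0$, depending only on $n,p,\gamma$, such that the following holds with $\omega(r)=r^\gamma(1+|\log r|)^N$. Let $0<\varepsilon\le1/8$, let $u$ be an $\varepsilon$-solution in $B_1$, and put $S=\operatorname{osc}_{B_1}u+\|f\|_\infty$. For $x,y\in B_{1/2}$ with $d=|x-y|>0$:*

*(a) $|G(x)|\le CS$ and $|G(x)-G(y)|\le CS\,\omega(d)$.*

*(b) $|u(y)-u(x)-G(x)\cdot(y-x)|\le CS\,(d+\varepsilon)\,\omega(d+\varepsilon)$.*

*(c) If $f=0$, then $|u(y)-u(x)-G(x)\cdot(y-x)|\le CS\big(d\,\omega(d+\varepsilon)+e^{-c/\varepsilon}\big)$.*

*If $\gamma<\gamma_*$, one can take $N=0$.*

For $\gamma<\gamma_*$, part (b) gives the estimate in the form used in [BPR]:
$$
\big|u(x)-2u(\tfrac{x+y}2)+u(y)\big|\le CS\big(|x-y|^{1+\gamma}+\varepsilon^{1+\gamma}\big).
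$$
Parts (a) and (c) also reduce the error $\varepsilon$ in (1.2) to $e^{-c/\varepsilon}$.

Recent work on the $p$-Laplace equation makes the exponent explicit in several cases. That work is not used in our proofs. Let
$$
\gamma_{\rm IM}=\frac{p+\sqrt{p^2+12p-12}}{6(p-1)}
$$
be the exponent of Iwaniec and Manfredi [IM]. In the plane, $\gamma_*=\gamma_{\rm IM}$ for $p>2$ [STU], and $\gamma_*=1$ for $p<2$ [MSTU]. In every dimension, if $p>2$ is close enough to $2$, then $\gamma_*=\gamma_{\rm IM}$ and this exponent is itself admissible [Oh].

Write $\Omega_s=\{x:\operatorname{dist}(x,\Omega)<s\}$, and let $[\,\cdot\,]_\kappa$ denote the Hölder seminorm.

**Theorem 2.** *Let $\Omega$ be a bounded Lipschitz domain and $0<\kappa\le1$. There are $C,\sigma,\eta_1>0$, depending only on $n,p,\kappa,\Omega$, with the following property. Let $F:\mathbb R^n\to\mathbb R$ satisfy $[F]_\kappa\le1$, and let $v\in C(\overline\Omega)$ be $p$-harmonic with $v=F$ on $\partial\Omega$. Suppose a bounded Borel function $u$ on $\Omega_\varepsilon$ satisfies (1.1) at every point of $\Omega$, and $\varepsilon+\|f\|_\infty\le\eta_1$. Then*
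$$
\sup_\Omega|u-v|\le\sup_{\Omega_\varepsilon\setminus\Omega}|u-F|+C(\varepsilon+\|f\|_\infty)^\sigma .
$$

**Corollary 3 (convergence of gradients).** *In Theorem 2, let $f=0$ and $u=F$ outside $\Omega$, and let $\Omega'\Subset\Omega$. There are $C,c,\sigma'>0$ such that, for small $\varepsilon$, $x\in\Omega'$ and $e^{-c/\varepsilon}\le|\xi|\le\varepsilon$,*
$$
|G(x)-\nabla v(x)|+\frac{|u(x+\xi)-u(x)-\nabla v(x)\cdot\xi|}{|\xi|}\le C\varepsilon^{\sigma'}.
$$

**Corollary 4 (Harnack constants).** *Let $p>2$ and $0<R<1$. There are $C,\sigma',\varepsilon_0>0$, depending only on $n,p,R$, with the following property. If $u>0$ is an $\varepsilon$-solution in $B_1$ with $f=0$ and $\varepsilon\le\varepsilon_0$, then some positive $p$-harmonic function $v$ in $B_R$ satisfies*
$$
|\log u-\log v|+|G/u-\nabla\log v|\le C\varepsilon^{\sigma'}\quad\text{in }B_R.
$$

Thus, after an arbitrarily small shrinking of the ball, $u$ satisfies Harnack's inequality with the *optimal* $p$-harmonic constant, up to $O(\varepsilon^{\sigma'})$. The same holds for logarithmic gradient estimates such as that of Kotschwar and Ni [KN].

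Section 7 shows that no exponent in $(\gamma_*,1)$ works in Theorem 1, that the exponential error is necessary, and that the theorem fails for $p=\infty$. I do not know whether the logarithm at the endpoint is necessary, and I do not claim that $\sigma$ is optimal. The proofs use the regularity theory of the $p$-Laplace equation and do not reprove it.

### 1.4. Method

We subtract only affine functions from $u$. This preserves the extremal inequalities of [ABP2], with constants independent of the slope. If the slope is large compared with $E$, we compare $u$ with a solution of a linear equation with constant coefficients. Otherwise, Theorem 2 compares $u$ with a $p$-harmonic function. To prove Theorem 2, we take the minimum over small balls of a solution of $-\Delta_pV=t$. Hopf's lemma keeps the minimum points quantitatively away from the critical set.

Several ideas come from other settings. Inheriting regularity from a limit equation goes back to Avellaneda and Lin [AL], and its quantitative form to Armstrong and Smart [AS2]. Improvement of flatness uniformly in the slope appears for differential equations in [IS, APR]; see also [Sa]. The perturbation $-\Delta_pV=t$ is used in [JLM], and extrema over balls in [AS1]. Algebraic rates for schemes approximating uniformly elliptic equations $F(\nabla^2u)=f$ were obtained in [CS].

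## 2. Preliminaries

The operator $T$ is monotone and odd. It commutes with translations and with the addition of constants. There are $a,b>0$ and $\beta_0\in(0,1)$, depending only on $n,p$, such that for all $z\in Z$:

* **(M1)** $\mu_{-z}$ is the reflection of $\mu_z$, and $\frac12(\mu_z+\mu_{-z})\ge\beta_0m$.
* **(M2)** $\int h\,d\mu_z=az$ and $\int h\otimes h\,d\mu_z=2b\,(\mathrm{Id}+(p-2)z\otimes z)$.
* **(M3)** $\mu_z\ge\beta_0m_z$, where $m_z$ is the uniform probability measure on $B_{1/4}(z/2)$.

For $p>2$ these follow from the definition and $\int h\otimes h\,dm=\mathrm{Id}/(n+2)$. For $p\le2$, (M1) and (M3) follow from $(z\cdot h)^{p-2}\ge1$ on the half ball. Property (M2) follows from symmetry and
$$
\int|h_1|^p\,dm=(p-1)\int|h_1|^{p-2}h_2^2\,dm .
$$
Both integrands here are homogeneous of degree $p$. The identity can therefore be checked with a Gaussian in place of $m$, where it is an integration by parts.

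### 2.1. A Hölder estimate independent of the slope

Write $\delta w(x,\xi)=w(x+\xi)+w(x-\xi)-2w(x)$ and
$$
\mathcal L^+w(x)=\frac1{2\varepsilon^2}\Big((1-\beta_0)\sup_{h\in B_1}\delta w(x,\varepsilon h)+\beta_0\int\delta w(x,\varepsilon h)\,dm(h)\Big).
$$
Define $\mathcal L^-$ with $\inf$ in place of $\sup$. We use the following result of Arroyo, Blanc and Parviainen [ABP1, ABP2]; see also [BPR, Theorem 3.1].

**Theorem A.** *There are $\kappa\in(0,1)$ and $C,\varepsilon_0>0$, depending only on $n,\beta_0$, with the following property. If $w$ is bounded and Borel on $\mathbb R^n$, $A\ge0$, $\mathcal L^+w\ge-A$ and $\mathcal L^-w\le A$ in $B_{2R}$, and $\varepsilon<\varepsilon_0R$, then*
$$
|w(x)-w(y)|\le CR^{-\kappa}(\|w\|_\infty+R^2A)(|x-y|^\kappa+\varepsilon^\kappa),\qquad x,y\in B_R.
$$

**Lemma 2.1.** *Let $u$ be an $\varepsilon$-solution in $B_1$, with $\varepsilon$ small in terms of $n,p$. Let $q\in\mathbb R^n$, $w=u-q\cdot x$ and $A=\operatorname{osc}_{B_1}w+\|f\|_\infty$. There is $g:\mathbb R^n\to\mathbb R$ with*
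$$
[g]_\kappa\le CA,\qquad |w-g|\le CA\varepsilon^\kappa\ \text{ in }B_{1/3}.
$$
*Here $C$ and $\kappa$ depend only on $n,p$, and not on $q$.*

*Proof.* For each $z$ we have $I_zu+\inf_{z'}I_{z'}u\le I_zu+I_{-z}u$. Hence (M1) gives
$$
-\varepsilon^2f=Tu-u\le\sup_z\tfrac12(I_zu+I_{-z}u)-u\le\varepsilon^2\mathcal L^+u=\varepsilon^2\mathcal L^+w .
$$
The last equality holds because $\delta u=\delta w$. Similarly, $\mathcal L^-w\le-f$.

Subtract a constant from $w$, extend it by zero, and apply Theorem A with $R=1/3$. This gives $|w(x)-w(y)|\le CA(|x-y|^\kappa+\varepsilon^\kappa)$ in $B_{1/3}$. The function
$$
g(x)=\inf_{y\in B_{1/3}}\big(w(y)+CA|x-y|^\kappa\big)
$$
has the required properties. ∎

### 2.2. Consistency and comparison

For a unit vector $e$, put $L_e\varphi=\Delta\varphi+(p-2)\,\nabla^2\varphi\,e\cdot e$. The ellipticity constants of $L_e$ depend only on $p$.

**Lemma 2.2.** *Let $0<\tau\le1$ and $\varphi\in C^{2,\tau}(B_\varepsilon(x))$, with $\nabla\varphi(x)\neq0$. Put $e=\nabla\varphi(x)/|\nabla\varphi(x)|$. Then*
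$$
\big|T\varphi(x)-\varphi(x)-b\varepsilon^2L_e\varphi(x)\big|\le C\Big(\varepsilon^3\frac{|\nabla^2\varphi(x)|^2}{|\nabla\varphi(x)|}+\varepsilon^{2+\tau}[\nabla^2\varphi]_\tau\Big).
$$

*Proof.* Let $\xi=\nabla\varphi(x)$ and $A=\nabla^2\varphi(x)$. By Taylor's formula and (M2),
$$
I_z\varphi(x)=\varphi(x)+b\varepsilon^2\operatorname{tr}A+P(z)+O(\varepsilon^{2+\tau}[\nabla^2\varphi]_\tau),
$$
where $P(z)=a\varepsilon\,\xi\cdot z+b(p-2)\varepsilon^2Az\cdot z$.

For $|z|\le1$ we have $e\cdot z\le1-\frac12|z-e|^2$. Therefore
$$
P(z)-P(e)\le-\tfrac a2\varepsilon|\xi||z-e|^2+C\varepsilon^2|A||z-e|\le C\varepsilon^3|A|^2/|\xi|.
$$
Since $e\in\overline Z$, it follows that $0\le\sup_ZP-P(e)\le C\varepsilon^3|A|^2/|\xi|$. The same bounds hold for $P(-e)-\inf_ZP$. Finally, $\frac12(P(e)+P(-e))=b(p-2)\varepsilon^2Ae\cdot e$. ∎

**Lemma 2.3.** *Let $\Omega$ be bounded and open, and let $u,W$ be bounded Borel functions on $\Omega_\varepsilon$. Suppose that $u$ satisfies (1.1) in $\Omega$ and that $TW\le W-\varepsilon^2A$ in $\Omega$, for a constant $A>\|f\|_\infty$. Then*
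$$
\sup_\Omega(u-W)\le\sup_{\Omega_\varepsilon\setminus\Omega}(u-W).
$$

*Proof.* Let $M=\sup_{\Omega_\varepsilon}(u-W)$. In $\Omega$ we have $Tu\le TW+M$, so $u-W\le M-\varepsilon^2(A-\|f\|_\infty)$ there. Hence $M$ equals the supremum over $\Omega_\varepsilon\setminus\Omega$. ∎

### 2.3. Facts about the $p$-Laplacian

Let $\Delta_pV=\operatorname{div}(|\nabla V|^{p-2}\nabla V)$. For weak solutions of $-\Delta_pV=t$, where $t\in[0,1]$ is constant, we use existence, the comparison principle, and the following standard results.

* **(P1)** Let $D$ be a bounded Lipschitz domain, $F$ bounded and Lipschitz, and $V-F\in W^{1,p}_0(D)$. Then $\|V\|_{C^{\kappa_0}(\overline D)}\le C$. Here $\kappa_0\in(0,1)$ and $C$ depend only on $n$, $p$, $\|F\|_{C^{0,1}}$, and the diameter and Lipschitz character of $D$ [LU, Chapter 4].
* **(P2)** If $|V|\le A$ in $B_1$, then $\|V\|_{C^{1,\tau}(B_{1/2})}\le C(n,p,A)$ for some $\tau=\tau(n,p)\in(0,1)$ [DiB, To].
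* **(P3)** On the open set $\{\nabla V\ne0\}$, the function $V$ is smooth and $L_{\nabla V/|\nabla V|}V=-t|\nabla V|^{2-p}$. This follows from (P2) and the regularity theory of uniformly elliptic equations [LU, GT].

## 3. Proof of Theorem 2

First let $\kappa=1$. After subtracting a constant and truncating $F$ outside $\Omega_1$, we may assume $|F|\le C$. Constants in this section may depend on $\Omega$. Put $\eta=\varepsilon+\|f\|_\infty$. Let $t>0$ be small; it will be chosen as a power of $\eta$.

**Step 1: a perturbed problem.** Let $D=\Omega_{3t}$. If $\Omega$ is locally $\{x_n>\phi(x')\}$, then $D$ is locally the region above the graph of
$$
x'\mapsto\inf_{|\xi|<3t}\big(\phi(x'-\xi')+\xi_n\big).
$$
This function has Lipschitz constant at most that of $\phi$, and differs from $\phi$ by at most $Ct$. So the domains $D$ are uniformly Lipschitz for small $t$, and every point of $D\setminus\Omega$ is within $Ct$ of $\mathbb R^n\setminus D$.

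Let $V$ and $V_0$ solve
$$
-\Delta_pV=t,\qquad-\Delta_pV_0=0\qquad\text{in }D,
$$
with boundary values $F$. Extend $V,V_0,v$ by $F$ to $\mathbb R^n$. By (P1), $V$ and $V_0$ are bounded in $C^{\kappa_0}(\mathbb R^n)$, uniformly in $t$. Hence $|V_0-F|\le Ct^{\kappa_0}$ outside $\Omega$. Comparison in $\Omega$ then gives $|V_0-v|\le Ct^{\kappa_0}$ everywhere.

Testing the two equations with $V-F$ and $V_0-F$, respectively, bounds $\nabla V$ and $\nabla V_0$ in $L^p(D)$. Testing their difference with $V-V_0$ gives
$$
\int_D(|\nabla V|+|\nabla V_0|)^{p-2}|\nabla V-\nabla V_0|^2\le Ct.
$$
Thus $\|\nabla V-\nabla V_0\|_{L^p}\le Ct^{1/\max(p,2)}$. For $p<2$ this uses Hölder's inequality and the gradient bounds. By Poincaré's inequality, the same bound holds for $\|V-V_0\|_{L^p}$.

If $|V-V_0|=s$ at some point, then $|V-V_0|\ge s/2$ on a ball of radius $cs^{1/\kappa_0}$. So $\|V-V_0\|_\infty$ is also bounded by a positive power of $t$.

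Define the continuous function
$$
W(x)=\min_{\overline B_t(x)}V .
$$
The preceding bounds and the Hölder continuity of $V$ give $\kappa_1>0$ such that
$$
|W-v|\le Ct^{\kappa_1}\quad\text{in }\mathbb R^n. \tag{3.1}
$$

**Step 2: minimum points are not critical.** Fix $x\in\Omega$, and choose $y\in\overline B_t(x)$ with $V(y)=W(x)$. With $p'=p/(p-1)$, let
$$
\psi(\zeta)=W(x)+\frac1{p'}\Big(\frac tn\Big)^{1/(p-1)}\big(t^{p'}-|\zeta-x|^{p'}\big).
$$
Then $-\Delta_p\psi=t$, and $\psi=W(x)\le V$ on $\partial B_t(x)$. By comparison, $V\ge\psi>W(x)$ in $B_t(x)$. Hence $y\in\partial B_t(x)$ and $V(y)=\psi(y)$. Comparing inward normal derivatives at $y$ gives
$$
|\nabla V(y)|\ge(t^2/n)^{1/(p-1)}. \tag{3.2}
$$

**Step 3: smoothness near $y$.** We have $B_t(y)\subset D$. Applying (P2) to $V(y+t\,\cdot)$ gives $|\nabla V|+[\nabla V]_\tau\le Ct^{-2}$ in $B_{t/2}(y)$. Put $\lambda=3+3/(p-1)$. For small $t$, this bound and (3.2) imply
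$$
|\nabla V(y)|\ge2t^\lambda,\qquad|\nabla V|+[\nabla V]_\tau\le t^{-\lambda}\quad\text{in }B_{t/2}(y).
$$
Let $r=t^{2\lambda/\tau}$. In $B_r(y)$ we then have
$$
t^\lambda\le|\nabla V|\le t^{-\lambda},\qquad r^\tau\big[\nabla V/|\nabla V|\big]_\tau\le2 .
$$

Regard the equation in (P3) as a linear equation for $V$. After rescaling $B_r(y)$ to the unit ball, its coefficients are uniformly elliptic and uniformly bounded in $C^\tau$. The $C^\tau$ norm of its right side is at most a fixed negative power of $t$. By the interior Schauder estimate [GT, Theorem 6.2], the $C^{2,\tau}$ norm of $V$ in $B_{r/2}(y)$ is at most a fixed negative power of $t$.

Write $e=\nabla V(y)/|\nabla V(y)|$. We conclude that there is $\Lambda=\Lambda(n,p)$ such that, for small $t$,
$$
\|V\|_{C^{2,\tau}(B_{t^\Lambda}(y))}\le t^{-\Lambda},\qquad|\nabla V(y)|\ge t^\Lambda,\qquad L_eV(y)=-t|\nabla V(y)|^{2-p}\le-t^\Lambda .
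$$

**Step 4: $W$ is a strict supersolution.** Choose $t=\eta^{\tau/(5\Lambda)}$, which is small if $\eta_1$ is small. Then $\varepsilon\le\varepsilon^\tau\le t^{5\Lambda}$ and $\|f\|_\infty\le t^{5\Lambda}<\frac b2t^\Lambda$. Lemma 2.2 gives
$$
TV(y)-V(y)\le\varepsilon^2\big(-bt^\Lambda+C\varepsilon^\tau t^{-3\Lambda}\big)\le-\tfrac b2t^\Lambda\varepsilon^2 .
$$
For $h\in B_1$ we have $y+\varepsilon h\in\overline B_t(x+\varepsilon h)$, so $W(x+\varepsilon h)\le V(y+\varepsilon h)$. Therefore
$$
TW(x)\le TV(y)\le W(x)-\tfrac b2t^\Lambda\varepsilon^2 .
$$
This holds for every $x\in\Omega$. Lemma 2.3 and (3.1) give
$$
\sup_\Omega(u-v)\le\sup_{\Omega_\varepsilon\setminus\Omega}|u-F|+Ct^{\kappa_1}.
$$
The same argument for $-u,-F,-f$ gives the opposite bound. This proves the case $\kappa=1$, with exponent $\sigma_1=\kappa_1\tau/(5\Lambda)$.

**Step 5: Hölder data.** Let $F_s=F*\rho_s$, where $0<s\le1$. Then $|F_s-F|\le s^\kappa$, and $F_s$ has Lipschitz constant at most $A=C/s$, with $A\ge1$. The corresponding $p$-harmonic functions differ by at most $s^\kappa$. Applying the Lipschitz case to $u/A$ and $F_s/A$ gives
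$$
\sup_\Omega|u-v|\le\sup_{\Omega_\varepsilon\setminus\Omega}|u-F|+2s^\kappa+Cs^{-1}\eta^{\sigma_1}.
$$
Take $s=\eta^{\sigma_1/2}$. ∎

## 4. Decay of the excess

Fix an admissible $\gamma$. In Sections 4 and 5, constants depend only on $n,p,\gamma$, and $\kappa$ is the exponent of Lemma 2.1.

**Lemma 4.1 (large slopes).** *There are $\theta,\eta_0\in(0,1)$ and $M_0,C_0>0$ with the following property. Let $u$ be an $\varepsilon$-solution in $B_1$, and suppose*
$$
\varepsilon\le\eta_0,\qquad\|f\|_\infty\le\eta_0,\qquad|q|\ge M_0,\qquad\operatorname*{osc}_{B_1}(u-q\cdot x)\le1 .
$$
*Then some $q'$ with $|q'-q|\le C_0$ satisfies $\operatorname{osc}_{B_\theta}(u-q'\cdot x)\le\theta^{1+\gamma}$.*

*Proof.* Put $w=u-q\cdot x$ and $e=q/|q|$. Subtracting a constant, assume $|w|\le1$. Take $g$ from Lemma 2.1, and solve
$$
L_eH=0\ \text{ in }B_{1/4},\qquad H=g\ \text{ on }\partial B_{1/4}.
$$
The global Hölder estimate [CC, Section 4.3] and the interior estimates for equations with constant coefficients give, for $0<t\le1/16$,
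$$
\|H\|_{C^{\kappa/2}(\overline B_{1/4})}\le C,\qquad|\nabla^kH|\le Ct^{-k}\ \text{ in }B_{1/4-t}\quad(k=1,2,3).
$$

Assume $\varepsilon\le t$. Put $U=B_{1/4-2t}$ and $\varphi=q\cdot x+H-t|x|^2$. In $U$ we have $|\nabla\varphi-q|\le C/t$. So, if $|q|$ is large in terms of $t$,
$$
|\nabla\varphi|\ge1,\qquad\Big|\frac{\nabla\varphi}{|\nabla\varphi|}-e\Big|\le\frac C{t|q|}.
$$
Also $L_e\varphi=-2(n+p-2)t\le-2t$. Lemma 2.2 with $\tau=1$ yields
$$
T\varphi-\varphi\le\varepsilon^2\big(-2bt+Ct^{-3}|q|^{-1}+C\varepsilon t^{-4}\big)\quad\text{in }U.
$$
If $M_0$ is large and $\eta_0$ is small in terms of $t$, the right side is at most $-bt\varepsilon^2$, and $\|f\|_\infty<bt$.

On $U_\varepsilon\setminus U$ we have $|w-H|\le|w-g|+|g-H|\le Ct^{\kappa/2}$. Lemma 2.3 therefore gives $w-H\le Ct^{\kappa/2}$ in $U$. The same argument for $-u,-q,-H$ gives the opposite bound.

Set $q'=q+\nabla H(0)$, so that $|q'-q|\le C_0$. Since $|\nabla^2H|\le C$ in $B_{1/8}\subset U$,
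$$
\operatorname*{osc}_{B_\theta}(u-q'\cdot x)\le C(\theta^2+t^{\kappa/2}),\qquad0<\theta\le1/8,
$$
with $C$ independent of $t$ and $\theta$. Choose $\theta$ with $C\theta^2\le\frac12\theta^{1+\gamma}$. Then choose $t$ with $Ct^{\kappa/2}\le\frac12\theta^{1+\gamma}$. Finally choose $M_0$ and $\eta_0$. ∎

**Proposition 4.2 (all slopes).** *There are $C>0$ and $\sigma\in(0,1]$ with the following property. Let $u$ be an $\varepsilon$-solution in $B_1$ with $E(u;B_1)<1$ and $\max(\varepsilon,\|f\|_\infty)\le\eta\le1$. Then*
$$
E(u;B_r)\le C(r^{1+\gamma}+\eta^\sigma),\qquad0<r\le1 .
$$

*Proof.* The claim is trivial if $\eta$ is bounded below. So assume that $\eta$ is small, and in particular that $\eta\le\eta_0$. Choose $q$ with $\operatorname{osc}_{B_1}(u-q\cdot x)\le1$, and put $M=M_0+C_0/(1-\theta^\gamma)$.

*Case 1: $|q|\ge M$.* Starting from $q_0=q$, we construct slopes with
$$
\operatorname*{osc}_{B_{\theta^k}}(u-q_k\cdot x)\le\theta^{k(1+\gamma)},\qquad|q_{k+1}-q_k|\le C_0\theta^{k\gamma}.
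$$
Suppose that $q_0,\dots,q_k$ have been constructed and that $\varepsilon\le\eta_0\theta^k$. The choice of $M$ gives $|q_k|\ge M_0$. The function $\theta^{-k(1+\gamma)}u(\theta^k\,\cdot)$ is an $(\varepsilon\theta^{-k})$-solution in $B_1$, with running payoff bounded by $\theta^{k(1-\gamma)}\eta\le\eta_0$. Lemma 4.1 applies to it with slope $\theta^{-k\gamma}q_k$, and produces $q_{k+1}$.

Taking the largest $k$ with $\theta^k\ge\max(r,\varepsilon/\eta_0)$, we obtain $E(u;B_r)\le C(r+\varepsilon)^{1+\gamma}$.

*Case 2: $|q|<M$.* Now $\operatorname{osc}_{B_1}u\le1+2M$. Lemma 2.1 with slope zero gives $g$ with $[g]_\kappa\le C$ and $|u-g|\le C\varepsilon^\kappa$ in $B_{1/3}$. After dividing by a constant, apply Theorem 2 with $\Omega=B_{1/4}$ and $F=g$. We obtain a $p$-harmonic function $v$ with $|u-v|\le C\eta^\sigma$ in $B_{1/4}$. In particular, $\operatorname{osc}_{B_{1/4}}v\le C$. By (1.3),
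$$
E(u;B_r)\le E(v;B_r)+C\eta^\sigma\le C(r^{1+\gamma}+\eta^\sigma),\qquad r\le1/4 .
$$
For $r>1/4$ the bound is trivial. ∎

## 5. Proof of Theorem 1

We may assume $S=1$. Fix $x\in B_{1/2}$.

**Step 1: decay down to scale $\varepsilon$.** For $\varepsilon\le R\le1/2$, put
$$
\Phi(R)=1+R^{-1-\gamma}E(u;B_R(x)).
$$
The function $u(x+R\,\cdot)/(R^{1+\gamma}\Phi(R))$ is an $(\varepsilon/R)$-solution in $B_1$. It satisfies $E(\,\cdot\,;B_1)<1$, and its running payoff is bounded by $R^{1-\gamma}$. So Proposition 4.2 applies with $\eta=\max(R,\varepsilon/R)^{1-\gamma}$. If $\eta^{\sigma/2}\le r\le1$, then $\eta^\sigma\le r^{1+\gamma}$. Hence
$$
\Phi(rR)\le C\Phi(R)\qquad\text{whenever }\eta^{\sigma/2}\le r\le1\text{ and }rR\ge\varepsilon. \tag{5.1}
$$

Each application of (5.1) loses a constant factor, but few applications are needed. Put
$$
L=\log(1/\varepsilon),\qquad\nu=\sigma(1-\gamma)/2,\qquad\Psi(s)=\Phi(e^{-s}).
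$$
Combine (5.1) with the trivial bound $\Phi(rR)\le r^{-2}\Phi(R)$. For $\log2\le s\le s'\le L$, we get
$$
\Psi(s')\le C_1\Psi(s)\qquad\text{if }\ s'-s\le\max\{1,\ \nu\min(s,L-s)\}.
$$

While $s\le L/2$, a step of maximal length multiplies $s$ by at least $1+\nu$. When $s\ge L/2$, it multiplies $L-s$ by at most $1-\nu$. Once $L-s\le1$, one more step reaches $L$.

Starting from $\log2$, we can therefore reach any $s\in[\log2,L]$ in at most $C\log(1+s)$ steps. For $s>L/2$, this uses $L<2s$. Since $\Psi(\log2)\le5$, we obtain $\Psi(s)\le C(1+s)^N$ for some $N$. That is,
$$
E(u;B_r(x))\le Cr\,\omega(r),\qquad\varepsilon\le r\le1/2. \tag{5.2}
$$

**Step 2: proof of (a) and (b).** The function $\omega$ satisfies $\omega(kr)\le\omega(k)\omega(r)$ for all $k,r>0$. Consequently,
$$
\omega(kr)\le C\max(1,k)\,\omega(r),\qquad\sum_{j\ge0}\omega(2^{-j}r)\le C\omega(r). \tag{5.3}
$$
For $\varepsilon\le r\le1/2$, use (5.2) to choose $q_r$ with $\operatorname{osc}_{\zeta\in B_r(x)}(u(\zeta)-q_r\cdot\zeta)\le Cr\omega(r)$.

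A linear function of slope $q$ has oscillation $2r|q|$ on a ball of radius $r$. Hence $|q_r-q_{r'}|\le C\omega(r)$ when $\max(\varepsilon,r/2)\le r'\le r$. Summing over dyadic scales gives $|q_r-q_\varepsilon|\le C\omega(r)$.

On $B_\varepsilon(x)$, the function $u$ is within $C\varepsilon\omega(\varepsilon)$ of an affine function of slope $q_\varepsilon$. Convolving the difference with the first and second derivatives of $\rho_\varepsilon$ gives
$$
|G(x)-q_\varepsilon|\le C\omega(\varepsilon),\qquad|\nabla G(x)|\le C\omega(\varepsilon)/\varepsilon . \tag{5.4}
$$
It follows that
$$
\operatorname*{osc}_{\zeta\in B_r(x)}\big(u(\zeta)-G(x)\cdot\zeta\big)\le Cr\,\omega(r),\qquad\varepsilon\le r\le1/2 . \tag{5.5}
$$

Taking $r=1/2$ shows that $|G(x)|\le C$. Taking $r=d+\varepsilon$ proves (b) when $d+\varepsilon\le1/2$. Otherwise (b) follows from the bounds on $G$ and $\operatorname{osc}u$.

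The modulus of continuity in (a) follows in three cases.

* If $d\le\varepsilon$, then (5.4) and (5.3) give $|G(x)-G(y)|\le Cd\,\omega(\varepsilon)/\varepsilon\le C\omega(d)$.
* If $\varepsilon\le d\le1/4$, apply (5.5) on $B_d(y)$ and on $B_{2d}(x)\supset B_d(y)$. This gives $d\,|G(x)-G(y)|\le Cd\,\omega(d)$.
* If $d>1/4$, use $|G|\le C$.

**Step 3: proof of (c).** Let $f=0$. By (b), we may assume $d<\varepsilon$. Put
$$
\xi=y-x,\qquad w(\zeta)=u(\zeta)-G(x)\cdot\zeta,\qquad Q(\zeta)=w(\zeta+\xi)-w(\zeta).
$$
We must estimate $|Q(x)|$. Let $K=\lfloor1/(2\varepsilon)\rfloor-2$, and define
$$
a_k=\sup_{|\zeta-x|\le k\varepsilon}|Q(\zeta)|,\qquad0\le k\le K.
$$
Then $a_0=|Q(x)|$ and $a_K\le C$.

Let $k<K$ and $|\zeta-x|\le k\varepsilon$. Equation (1.1) holds at both $\zeta$ and $\zeta+\xi$. For every $z$,
$$
I_zu(\zeta+\xi)=I_zu(\zeta)+G(x)\cdot\xi+I_zQ(\zeta).
$$
Taking suprema and infima over $z$, we get
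$$
|Q(\zeta)|\le\sup_z|I_zQ(\zeta)| .
$$

By (M3), $\mu_z=\beta_0m_z+(1-\beta_0)\mu_z'$ for a probability measure $\mu_z'$ on $B_1$. The second part contributes at most $(1-\beta_0)a_{k+1}$ to $|I_zQ(\zeta)|$.

The integral against $m_z$ is the difference of the averages of $w$ over two balls of radius $\varepsilon/4$ whose centres are a distance $d$ apart. Their symmetric difference has relative volume at most $Cd/\varepsilon$, and both balls lie in $B_{(k+2)\varepsilon}(x)$. By (5.5) and (5.3), the absolute value of this integral is at most
$$
C\frac d\varepsilon\operatorname*{osc}_{B_{(k+2)\varepsilon}(x)}w\le C(k+2)^2d\,\omega(\varepsilon).
$$
Thus $a_k\le(1-\beta_0)a_{k+1}+C(k+2)^2d\,\omega(\varepsilon)$. Iterating,
$$
a_0\le Cd\,\omega(\varepsilon)\sum_{k\ge0}(k+2)^2(1-\beta_0)^k+C(1-\beta_0)^K\le Cd\,\omega(d+\varepsilon)+Ce^{-c/\varepsilon}.
$$
This proves (c).

Finally, if $\gamma<\gamma_*$, apply the result with an admissible $\gamma'>\gamma$. Since $r^{\gamma'}(1+|\log r|)^N\le Cr^\gamma$ for $0<r\le2$, the logarithm disappears. ∎

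## 6. Proofs of the corollaries

Fix $\gamma<\gamma_*$. Suppose that, in a ball of fixed radius centred at $x$, $u$ is an $\varepsilon$-solution with $f=0$, $v$ is $p$-harmonic with $\operatorname{osc}v\le C$, and $|u-v|\le C\varepsilon^\sigma$ with $\sigma\le1$. Then Theorem 1(b) and (P2) give
$$
r\,|G(x)-\nabla v(x)|\le C\big(r^{1+\min(\gamma,\tau)}+\varepsilon^\sigma\big)
$$
for all small $r\ge\varepsilon$. Taking $r=\varepsilon^{\sigma/2}$, we get
$$
|G(x)-\nabla v(x)|\le C\varepsilon^{\sigma'},\qquad\sigma'=\tfrac\sigma2\min(\gamma,\tau). \tag{6.1}
$$

*Proof of Corollary 3.* Theorem 2 and (6.1) bound the first term. By Theorem 1(c), rescaled to a ball about $x$ contained in $\Omega$,
$$
\frac{|u(x+\xi)-u(x)-G(x)\cdot\xi|}{|\xi|}\le C\varepsilon^\gamma+\frac{Ce^{-c_1/\varepsilon}}{|\xi|},\qquad0<|\xi|\le\varepsilon,
$$
for some $c_1>0$. Take $c=c_1/2$. ∎

*Proof of Corollary 4.* Normalize $u(0)=1$, and fix $R<R_1<R_2<R_3<1$. The Harnack inequality of [LPS1] states that $\sup_{B_1}\tilde u\le C(n,p)\,\tilde u(0)$ for every positive $p$-harmonious function $\tilde u$ in $B_{10}$ with sufficiently small step size. Rescaling it and using chains of balls gives $C^{-1}\le u\le C$ in $B_{R_3}$.

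By Theorem 1, $u*\rho_\varepsilon$ is $C$-Lipschitz in $B_{R_2}$ and is within $C\varepsilon$ of $u$ there. Apply Theorem 2 in $B_{R_1}$, taking a Lipschitz extension of this function as the boundary data. We obtain a $p$-harmonic function $v$ with $|u-v|\le C\varepsilon^\sigma$ in $B_{R_1}$. For small $\varepsilon$, $v$ is bounded above and below by positive constants. The conclusion follows from (6.1) and $|G|\le C$. ∎

## 7. Optimality

**Proposition 7.1.**

*(i) Let $\gamma\in(0,1)$. If Theorem 1(b) holds with $\omega(r)=r^\gamma$ for $f=0$, uniformly in $\varepsilon$, then $\gamma$ is admissible. In particular, $\gamma\le\gamma_*$.*

*(ii) Let $p>2$ and $\varepsilon\le1/8$. There is an $\varepsilon$-solution in $B_1$, with $f=0$ and $0\le u\le1$, that has a jump of size at least $(\alpha/2)^{1+3/\varepsilon}$ in $B_{1/2}$. So the error in Theorem 1(c) is optimal up to the values of the constants.*

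*(iii) For pure tug-of-war ($\alpha=1$, $\beta=0$), Theorem 1(b) fails for every $\gamma>0$.*

*Proof.* (i) Let $v$ be bounded and $p$-harmonic in $B_1$, and let $F$ be a bounded Lipschitz extension of $v|_{\overline B_{1/2}}$. Let $u_\varepsilon$ solve (1.1) in $B_{1/2}$ with $f=0$ and exterior data $F$. Bounded Borel solutions exist by [LPS2] for $p\ge2$ and by [AP] for $p<2$. By Theorem 2, $u_\varepsilon\to v$ uniformly in $B_{1/2}$. The assumed estimate gives
$$
E(u_\varepsilon;B_r)\le C(r+\varepsilon)^{1+\gamma}\operatorname*{osc}_{B_{1/2}}u_\varepsilon,\qquad r\le1/4.
$$
Letting $\varepsilon\to0$ proves (1.3).

(ii) Consider functions $g$ on $\mathbb R$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$, and the linear equation
$$
g(t)=\frac\alpha2\big(g(t+\varepsilon)+g(t-\varepsilon)\big)+\beta\int g(t+\varepsilon h_1)\,dm(h),\qquad|t|<1 . \tag{7.1}
$$
Iterating the right side from $\mathbf 1_{[1,\infty)}$ gives an increasing sequence of nondecreasing functions with values in $[0,1]$. Its limit $g$ is a nondecreasing solution.

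Let $J(t)=g(t^+)-g(t^-)$. By (7.1), $1-g(t)\ge\frac\alpha2(1-g(t-\varepsilon))$ for $|t|<1$. Iterating gives $J(1)\ge(\alpha/2)^{1+2/\varepsilon}$. The integral in (7.1) is continuous in $t$, so $J(t)\ge\frac\alpha2J(t+\varepsilon)$ for $|t|<1$. Therefore
$$
J(t_0)\ge(\alpha/2)^{1+3/\varepsilon},\qquad t_0=1-\varepsilon\lfloor1/\varepsilon\rfloor\in[0,\varepsilon).
$$

For $|t|<1$, define
$$
\tilde g(t)=\frac\alpha2\Big(g\big((t+\varepsilon)^-\big)+g\big((t-\varepsilon)^+\big)\Big)+\beta\int g(t+\varepsilon h_1)\,dm(h).
$$
Taking one-sided limits in (7.1) shows that $g(t^-)\le\tilde g(t)\le g(t^+)$. So $\tilde g$ is nondecreasing, has the same one-sided limits as $g$, and equals $g$ outside a countable set. Since the balls in $T$ are open, $u(x)=\tilde g(x_1)$ is an $\varepsilon$-solution in $B_1$. It has the required jump across $\{x_1=t_0\}$.

(iii) Let $u(x)=x_1+\frac\varepsilon{2\pi}\sin(2\pi x_1/\varepsilon)$. This function is continuous and nondecreasing in $x_1$, and $u(x\pm\varepsilon e_1)=u(x)\pm\varepsilon$. Hence
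$$
u(x)=\tfrac12\Big(\sup_{B_\varepsilon(x)}u+\inf_{B_\varepsilon(x)}u\Big).
$$
However, $\delta u(\frac\varepsilon4e_1,\frac\varepsilon2e_1)=-2\varepsilon/\pi$, whereas (b) would make this quantity $o(\varepsilon)$. ∎

## References

* [ABP1] Á. Arroyo, P. Blanc, M. Parviainen, *Hölder regularity for stochastic processes with bounded and measurable increments*, Ann. Inst. H. Poincaré C 40 (2023).
* [ABP2] Á. Arroyo, P. Blanc, M. Parviainen, *Local regularity estimates for general discrete dynamic programming equations*, J. Math. Pures Appl. 167 (2022); arXiv:2207.01655.
* [ACP] Á. Arroyo, J. Calder, M. Parviainen, *A counterexample to the pointwise validity of an asymptotic mean value property for p-harmonic functions*, arXiv:2609.28069.
* [AL] M. Avellaneda, F.-H. Lin, *Compactness methods in the theory of homogenization*, Comm. Pure Appl. Math. 40 (1987).
* [ALP] A. Attouchi, H. Luiro, M. Parviainen, *Gradient and Lipschitz estimates for tug-of-war type games*, arXiv:1904.05147.
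* [ALPR] Á. Arroyo, H. Luiro, M. Parviainen, E. Ruosteenoja, *Asymptotic Lipschitz regularity for tug-of-war games with varying probabilities*, Potential Anal. 53 (2020).
* [AP] Á. Arroyo, M. Parviainen, *Hölder estimate for a tug-of-war game with $1<p<2$ from Krylov–Safonov regularity theory*, Rev. Mat. Iberoam. 40 (2024), 1023–1044.
* [APR] A. Attouchi, M. Parviainen, E. Ruosteenoja, *$C^{1,\alpha}$ regularity for the normalized p-Poisson problem*, J. Math. Pures Appl. 108 (2017).
* [AS1] S. Armstrong, C. Smart, *An easy proof of Jensen's theorem on the uniqueness of infinity harmonic functions*, Calc. Var. PDE 37 (2010).
* [AS2] S. Armstrong, C. Smart, *Quantitative stochastic homogenization of convex integral functionals*, Ann. Sci. Éc. Norm. Supér. 49 (2016).
* [BPR] P. Blanc, M. Parviainen, J. D. Rossi, *Asymptotic $C^{1,\gamma}$-regularity for value functions to uniformly elliptic dynamic programming principles*, arXiv:2206.09001.
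* [CC] L. Caffarelli, X. Cabré, *Fully Nonlinear Elliptic Equations*, AMS, 1995.
* [CS] L. Caffarelli, P. Souganidis, *A rate of convergence for monotone finite difference approximations to fully nonlinear, uniformly elliptic PDEs*, Comm. Pure Appl. Math. 61 (2008).
* [DiB] E. DiBenedetto, *$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations*, Nonlinear Anal. 7 (1983).
* [GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.
* [IM] T. Iwaniec, J. Manfredi, *Regularity of p-harmonic functions on the plane*, Rev. Mat. Iberoam. 5 (1989).
* [IS] C. Imbert, L. Silvestre, *$C^{1,\alpha}$ regularity of solutions of some degenerate fully non-linear elliptic equations*, Adv. Math. 233 (2013).
* [JLM] P. Juutinen, P. Lindqvist, J. Manfredi, *On the equivalence of viscosity solutions and weak solutions for a quasi-linear equation*, SIAM J. Math. Anal. 33 (2001).
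* [KN] B. Kotschwar, L. Ni, *Local gradient estimates of p-harmonic functions, 1/H-flow, and an entropy formula*, Ann. Sci. Éc. Norm. Supér. 42 (2009).
* [LP1] H. Luiro, M. Parviainen, *Regularity for nonlinear stochastic games*, Ann. Inst. H. Poincaré C 35 (2018), 1435–1456.
* [LP2] H. Luiro, M. Parviainen, *Gradient walk and p-harmonic functions*, arXiv:1605.05564.
* [LPS1] H. Luiro, M. Parviainen, E. Saksman, *Harnack's inequality for p-harmonic functions via stochastic games*, Comm. PDE 38 (2013).
* [LPS2] H. Luiro, M. Parviainen, E. Saksman, *On the existence and uniqueness of p-harmonious functions*, Differential Integral Equations 27 (2014).
* [LU] O. Ladyzhenskaya, N. Ural'tseva, *Linear and Quasilinear Elliptic Equations*, Academic Press, 1968.
* [MPR] J. Manfredi, M. Parviainen, J. D. Rossi, *On the definition and properties of p-harmonious functions*, Ann. Sc. Norm. Super. Pisa 11 (2012), 215–241.
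* [MSTU] J. Manfredi, A. Sobral, E. Teixeira, J. M. Urbano, *Higher-order estimates for p-harmonic functions in the plane*, arXiv:2611.24842.
* [Oh] J. Oh, *Sharp regularity of p-harmonic functions near p = 2*, arXiv:2612.13058.
* [PS] Y. Peres, S. Sheffield, *Tug-of-war with noise: a game-theoretic view of the p-Laplacian*, Duke Math. J. 145 (2008).
* [PW] Y. Peres, H. Wang, *Harnack inequality for p-harmonic functions: probabilistic and analytic approaches*, arXiv:2604.10142.
* [Sa] O. Savin, *Small perturbation solutions for elliptic equations*, Comm. PDE 32 (2007).
* [STU] A. Sobral, E. Teixeira, J. M. Urbano, *Qualitative-to-quantitative regularity for degenerate equations*, arXiv:2610.13137.
* [To] P. Tolksdorf, *Regularity for a more general class of quasilinear elliptic equations*, J. Differential Equations 51 (1984).
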